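\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bk}{\mathbb{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Spectral synthesis for self-affine sets]{Spectral synthesis for self-affine sets\\ of Pisot type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove spectral synthesis for the attractor of every graph-directed affine iterated function system whose expansion is an integer or Pisot matrix, and whose translations are rational in the corresponding sense. The dimension is arbitrary, and no separation condition is imposed. This extends the theorems of Herz and Meyer on Cantor sets to the von Koch curve, the Rauzy fractal, integral self-affine tiles and their boundaries, the self-similar sets of uniqueness on the line, and the locally maximal invariant sets of hyperbolic toral automorphisms.

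The approximation is given by uniformly bounded linear operators, which sample a function at points with eventually periodic expansions. When the expansion is a similarity, the same method solves the synthesis problem for these sets in the Beurling algebras with weights $(1+|\lambda|)^\alpha$, for all $\alpha\geq0$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{SInt}

A bounded function on $\br^d$ has a spectrum, namely the support of its distributional Fourier transform. One would like to recover the function as a weak-$*$ limit of trigonometric polynomials whose frequencies lie in the spectrum. This is not always possible. Schwartz \cite{Sch48} found an obstruction on the unit sphere of $\br^3$, and Malliavin \cite{Mal59} showed that there are obstructions on the line as well. A closed set $E$ is a \emph{set of synthesis} if every bounded function with spectrum in $E$ can be recovered from the frequencies in $E$.

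It is usually hard to decide whether a given set has this property. The general sufficient conditions apply to sets with countable boundary, to polyhedra, and to star-shaped bodies; see \cite[Chapter 7]{Rud62}. They say nothing about a fractal. The question of which self-similar sets are sets of synthesis is an old one (see \cite{KaSa63,Mey72}), and there are two classical results. Herz \cite{Her56} proved that the middle-third Cantor set is a set of synthesis. Meyer \cite{Mey70} proved the same for the symmetric Cantor set of ratio $1/\theta$, for every Pisot number $\theta>2$.

Both results depend on the geometry of the set as well as on its arithmetic. Herz's criterion asks for arbitrarily fine grids such that each grid point either belongs to $E$ or is at least one mesh away from it. Meyer's sets split, at every scale, into well separated translates of a single piece. The attractor of a general iterated function system (IFS) with integer or Pisot data has neither feature. Its pieces may touch, as in the von Koch curve, or they may overlap, and the boundary of a self-affine tile passes close to many grid points which it does not contain. To our knowledge the synthesis problem has remained open for these sets.

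We show that the arithmetic is enough. Our main result is Theorem \ref{thmain}; its form for iterated function systems is Theorem \ref{thifs}. It states that if $R$ is an expansive integer matrix, or more generally a Pisot matrix, then the attractor of any graph-directed system of maps $x\mapsto R^{-1}(x+b)$ with rational digits $b$ is a set of synthesis, and so is its boundary. Overlaps are arbitrary. One consequence is that every set of uniqueness generated by an IFS of increasing similarities of the line is a set of synthesis (Corollary \ref{coruniq}). Another is that every locally maximal invariant set of a hyperbolic automorphism of a torus is a set of synthesis, with no further condition on the eigenvalues (Theorem \ref{thtorus}).

The difficulty is the following. Interpolation from a grid is a bounded operation on the Fourier algebra, but it uses values of the function at points outside $E$. If we move each grid point $u$ to the nearest point of $E$, then the displacement depends on $u$ in an irregular way, and the control of the norm is lost. We need a displacement which leads into $E$ without knowing what $E$ looks like near $u$. In Section \ref{SCycles} we find one. The local pictures of $E$ form a finite set, and each digit acts on this set. Along any long word, the action must enter a cycle. If the word leads close to $E$, then the infinite repetition of the cycle leads to a point of $E$, whichever picture we started from.

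The resulting operators, studied in Section \ref{SSynth}, are descendants of Herz's interpolation operators, and the use of a lattice in a larger space to handle Pisot numbers is Meyer's. They also act on weighted algebras. As a result, the von Koch curve is a set of synthesis for every weight $(1+|\lambda|)^\alpha$, which is not the case for a circle or for a segment in the plane (Corollary \ref{corweights}).

We do not settle the question outside the Pisot class. In particular our method says nothing about the symmetric Cantor set of ratio $1/\theta$ when $\theta$ is not a Pisot number.

\section{Definitions and background}\label{SDef}

We write $e(t)=e^{2\pi it}$ and $e_\lambda(x)=e(\lambda\cdot x)$. The closed ball of radius $r$ about $0$ in $\br^d$ is denoted by $B_r$. For $\alpha\geq0$, the \emph{Beurling algebra} $A_\alpha(\br^d)$ consists of the functions
$$f(x)=\int_{\br^d}\hat f(\lambda)e_\lambda(x)\,d\lambda\quad\text{with}\quad
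\|f\|_\alpha:=\int_{\br^d}|\hat f(\lambda)|(1+|\lambda|)^\alpha\,d\lambda<\infty.$$
The \emph{Fourier algebra} is $A(\br^d)=A_0(\br^d)$, and $A(\bt^d)$ is the algebra of absolutely convergent Fourier series on $\bt^d=\br^d/\bz^d$. The derivatives of order at most $\alpha$ of a function in $A_\alpha$ are continuous, and their sup norms are controlled by $\|f\|_\alpha$.

\begin{definition}\label{defsynth}
A closed set $E\subset\br^d$ is a \emph{set of synthesis for $A_\alpha$} if every $f\in A_\alpha$ which vanishes on $E$ is a limit in $A_\alpha$ of functions, each of which vanishes on a neighborhood of $E$. When $\alpha=0$ we simply say \emph{set of synthesis}. The definition on $\bt^d$ is the same.
\end{definition}

By the Hahn--Banach theorem, this agrees with the formulation in Section \ref{SInt}. The property is invariant under invertible affine maps of $\br^d$. For compact $E$, we say that a bounded function $\varphi$ has \emph{spectrum in} $E$ if $\varphi(\lambda)=\langle T,e_\lambda\rangle$ for a distribution $T$ supported in $E$.

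A matrix is \emph{expansive} if all its eigenvalues have modulus greater than $1$.

\begin{definition}\label{defpisot}
A \emph{Pisot system} $(R,C,\cL)$ on $\br^d$ consists of
\begin{itemize}
\item an expansive real $d\times d$ matrix $R$;
\item a real $m\times m$ matrix $C$, $m\geq0$, whose eigenvalues have modulus less than $1$;
\item a full-rank lattice $\cL\subset\br^d\times\br^m$ such that $M:=R\oplus C$ maps $\cL$ into itself.
\end{itemize}
We then call $R$ a \emph{Pisot matrix}. We denote by $p$ and $q$ the projections onto $\br^d$ and $\br^m$, and we put $\Gamma:=p\cL$. The elements of $\bq\Gamma$ are the \emph{rational vectors} of the system.
\end{definition}

\begin{example}\label{expisot}
(a) An expansive integer matrix $R$ gives a Pisot system with $m=0$ and $\cL=\bz^d$. The rational vectors are those of $\bq^d$.

(b) Let $\bk\subset\bc$ be a number field, and let $\theta\in\bk$ be an algebraic integer with $|\theta|>1$. Suppose that $|\sigma(\theta)|<1$ for every embedding $\sigma$ of $\bk$ other than the inclusion and its complex conjugate. Let $R$ be multiplication by $\theta$, on $\br$ if $\bk$ is real and on $\bc=\br^2$ otherwise. The Minkowski embedding of the ring of integers of $\bk$ is a lattice $\cL$ as above, and $\bq\Gamma=\bk$. This includes every Pisot number $\theta$, with $\bk=\bq(\theta)$.

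(c) An integer matrix with no eigenvalue of modulus one gives a Pisot system on its unstable subspace.

(d) Two Pisot systems have a product $(R_1\oplus R_2,C_1\oplus C_2,\cL_1\times\cL_2)$.
\end{example}

\section{Setup}\label{SSetup}

Fix a Pisot system. We identify $\br^d$ with $\br^d\times\{0\}\subset\br^N$, where $N=d+m$, and we write $S=R^t$. After a linear change of variables in each of the two factors, we may assume that
\begin{equation}\label{eqkappa}
\kappa:=\max(\|R^{-1}\|,\|C\|)<1
\end{equation}
for the Euclidean norms. When $R$ is a similarity, no change is made in the first factor.

The only property of an attractor that we will use is that its magnifications have finitely many local pictures.

\begin{definition}\label{deffinite}
A compact set $E\subset\br^d$ is \emph{finite-state} if, for every $r>0$, the family of sets
$$(R^nE-pu)\cap B_r,\qquad n\geq0,\quad u\in\cL,\quad|qu|\leq r,$$
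is finite.
\end{definition}

Since $r$ is arbitrary, the definition does not depend on the choice of norms. Attractors will be shown to be finite-state in Section \ref{SIFS}.

\begin{lemma}\label{lemclosure}
\begin{enumerate}
\item If $E$ and $E'$ are finite-state, then so are $E\cup E'$, $E\cap E'$, the boundary $\partial E$, and $E+b$ for $b\in\Gamma$.
\item If $E_1$ and $E_2$ are finite-state for two Pisot systems, then $E_1\times E_2$ is finite-state for the product system.
\end{enumerate}
\end{lemma}

\begin{proof}
A picture of a union, an intersection or a product is determined by the corresponding pictures of the two sets. The picture of $\partial E$ in $B_r$ is determined by that of $E$ in $B_{r+1}$. If $b=pw$ with $w\in\cL$, then
$$R^n(E+b)-pu=R^nE-p(u-M^nw),$$
and $|q(u-M^nw)|\leq|qu|+|qw|$.
\end{proof}

\section{Cycles}\label{SCycles}

In this section and the next, $E$ is a finite-state set.

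\subsection{The action of the digits}
Choose a bounded fundamental domain $D$ for $\cL$, and a number $c$ such that $|z|\leq c$ for all $z\in D$. Put
$$c_1:=(\|M\|+1)c,\qquad\Delta:=\{a\in\cL\,:\,|a|\leq c_1\}.$$
The elements of the finite set $\Delta$ will serve as digits. By (\ref{eqkappa}), we can fix $r$ such that
\begin{equation}\label{eqr}
r\geq c+1,\qquad\kappa r+c_1\leq r.
\end{equation}
Define
$$P(n,u):=(R^nE-pu)\cap B_r,\qquad\cP:=\{P(n,u)\,:\,n\geq0,\ u\in\cL,\ |qu|\leq r\}.$$
The family $\cP$ is finite; the empty set is allowed as one of its members. For $a\in\Delta$ and $P\subset B_r$, let
$$T_aP:=(RP-pa)\cap B_r.$$

\begin{lemma}\label{lemaction}
Let $a\in\Delta$, $n\geq0$, and $u\in\cL$ with $|qu|\leq r$. Then $|q(Mu+a)|\leq r$, and
$$P(n+1,Mu+a)=T_aP(n,u).$$
In particular $T_a$ maps $\cP$ into itself.
\end{lemma}

\begin{proof}
We have $|q(Mu+a)|\leq\kappa r+c_1\leq r$. Next,
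$$R^{n+1}E-p(Mu+a)=R(R^nE-pu)-pa.$$
If $|Rx-pa|\leq r$, then $|x|\leq\kappa(r+c_1)\leq r$. So only the points of $R^nE-pu$ which lie in $B_r$ contribute to $P(n+1,Mu+a)$.
\end{proof}

\subsection{From a cycle to a point of the set}
The next proposition is the main step. Its point is that the vector $\delta(z)$ depends neither on the scale $n$ nor on the lattice point $u$. The proof is a form of the pumping argument for finite automata \cite{RaSc59}, applied to all initial states at once.

\begin{proposition}\label{propcycle}
There exists $\varepsilon\in(0,1]$ with the following property. For every $z\in D$ there is a vector $\delta(z)\in\br^d$ such that, for all $n\geq0$ and all $u\in\cL$,
\begin{equation}\label{eqcycle}
\operatorname{dist}(u+z,R^nE)\leq\varepsilon\quad\Longrightarrow\quad pu+\delta(z)\in R^nE.
\end{equation}
Here the distance is taken in $\br^N$.
\end{proposition}

\begin{proof}
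Let $L$ be the number of maps from $\cP$ to $\cP$, and let $\varepsilon:=\|M\|^{-L}$. Note that $\|M\|>1$.

Take $z\in D$. Put $z_0=z$, and define $a_i\in\cL$ and $z_i\in D$ by
$$Mz_{i-1}=a_i+z_i,\qquad i\geq1.$$
Then $a_i\in\Delta$. Consider the maps
$$G_0:=\operatorname{id},\qquad G_i:=T_{a_i}\circ\dots\circ T_{a_1}\colon\cP\to\cP.$$
There are $0\leq s<t\leq L$ with $G_s=G_t$. Let $a_1'a_2'\dots$ be the infinite word
$$a_1\dots a_s\,(a_{s+1}\dots a_t)\,(a_{s+1}\dots a_t)\dots,$$
and define
$$\delta(z):=\sum_{i=1}^\infty R^{-i}pa_i'.$$
All of this depends only on $z$. Since $T_{a_t}\circ\dots\circ T_{a_{s+1}}\circ G_s=G_s$, we have
\begin{equation}\label{eqpump}
T_{a_l'}\circ\dots\circ T_{a_1'}=G_s\qquad\text{for }l=s+j(t-s),\ j\geq0.
\end{equation}

Now suppose that $y\in R^nE$ and $|y-u-z|\leq\varepsilon$. As $qy=0$, we get $|qu|\leq c+1\leq r$, so $P(n,u)\in\cP$. Put $u_0=u$ and $u_i=Mu_{i-1}+a_i$. Then $M^s(u+z)=u_s+z_s$, and therefore
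$$|R^sy-pu_s|\leq|z_s|+|M^s(y-u-z)|\leq c+1\leq r.$$
Together with Lemma \ref{lemaction}, this shows that
$$G_sP(n,u)=P(n+s,u_s)\neq\emptyset.$$

We follow the periodic word instead: put $u_0'=u$ and $u_i'=Mu_{i-1}'+a_i'$. For $l$ as in (\ref{eqpump}), Lemma \ref{lemaction} gives $P(n+l,u_l')=G_sP(n,u)\neq\emptyset$. Thus $pu_l'$ is within distance $r$ of $R^{n+l}E$. Applying $R^{-l}$, we see that the point
$$R^{-l}pu_l'=pu+\sum_{i=1}^lR^{-i}pa_i'$$
is within distance $\kappa^lr$ of $R^nE$. Let $l\to\infty$. Since $R^nE$ is closed, (\ref{eqcycle}) follows.
\end{proof}

\section{Spectral synthesis}\label{SSynth}

We treat two situations together:
\begin{equation}\label{eqcases}
\alpha=0\text{ and $R$ is arbitrary};\qquad\text{or}\qquad\alpha>0\text{ and $R$ is a similarity}.
\end{equation}
We put $\rho:=\|R\|$, and we let $k$ be the integer part of $\alpha$. In both situations
\begin{equation}\label{eqrho}
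\rho^{n\alpha}|S^{-n}\lambda|^\alpha=|\lambda|^\alpha,\qquad\lambda\neq0.
\end{equation}
The letter $K$ denotes constants which depend only on the Pisot system, on $E$, on $\alpha$, and on the partition of unity chosen below.

\subsection{Sampling operators}
Let $\varepsilon$ be as in Proposition \ref{propcycle}. The torus $\br^N/\cL$ is compact, so there are points $z_1,\dots,z_J\in D$ and functions $\psi_j\in C_c^\infty(\br^N)$, with $\psi_j$ supported in the ball of radius $\varepsilon$ about $z_j$, such that
\begin{equation}\label{equnity}
\sum_{j=1}^J\sum_{u\in\cL}\psi_j(Y-u)=1,\qquad Y\in\br^N.
\end{equation}
Write $\delta_j=\delta(z_j)$, and define functions and points in $\br^d$ by
$$\phi_{n,j,u}(x):=\psi_j(R^nx-u),\qquad x_{n,j,u}:=R^{-n}(pu+\delta_j).$$
For fixed $n$, the supports of the functions $\phi_{n,j,u}$ form a locally finite family of compact sets. Proposition \ref{propcycle} says that
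\begin{equation}\label{eqnodes}
E\cap\supp\phi_{n,j,u}\neq\emptyset\quad\Longrightarrow\quad x_{n,j,u}\in E.
\end{equation}
For $f\in C^k(\br^d)$, define
\begin{equation}\label{eqH}
H_nf(x):=\sum_{j=1}^J\sum_{u\in\cL}\phi_{n,j,u}(x)\sum_{|\beta|\leq k}\frac{\partial^\beta f(x_{n,j,u})}{\beta!}(x-x_{n,j,u})^\beta.
\end{equation}
When $\alpha<1$, the inner sum is just $f(x_{n,j,u})$.

\begin{lemma}\label{lemvanish}
If $\partial^\beta f=0$ on $E$ for all $|\beta|\leq k$, then $H_nf$ vanishes on a neighborhood of $E$.
\end{lemma}

\begin{proof}
By (\ref{eqnodes}), the terms of (\ref{eqH}) for which $\supp\phi_{n,j,u}$ meets $E$ are zero. The union of the remaining supports is closed, by local finiteness, and it is disjoint from $E$.
\end{proof}

\subsection{The norm estimate}
Let $\cL^*$ be the dual lattice of $\cL$.

\begin{lemma}\label{lemchar}
There are continuous functions $c_\gamma$ on $\br^d$, $\gamma\in\cL^*$, such that for all $n\geq0$ and $\lambda\in\br^d$, with $\xi=S^{-n}\lambda$,
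\begin{equation}\label{eqseries}
H_ne_\lambda-e_\lambda=\sum_{\gamma\in\cL^*}c_\gamma(\xi)\,e_{\lambda+S^np\gamma},
\end{equation}
and
\begin{equation}\label{eqbound}
\sum_{\gamma\in\cL^*}|c_\gamma(\xi)|\,(1+|\lambda+S^np\gamma|)^\alpha\leq K(1+|\lambda|)^\alpha\min(1,|\xi|)^{k+1-\alpha}.
\end{equation}
The series \textup{(\ref{eqseries})} converges uniformly, together with all its derivatives.
\end{lemma}

\begin{proof}
Let $\Phi$ be a smooth function on $\br^N$, supported in $\{|Y|\leq c+1\}$. Denote by $\|\Phi\|_*$ the largest sup norm of its derivatives of order at most $N+k+2$. The Poisson summation formula gives
\begin{equation}\label{eqpoisson}
\sum_{u\in\cL}\Phi(Y-u)e(\xi\cdot u)=\frac1{|D|}\sum_{\gamma\in\cL^*}\hat\Phi(\xi+\gamma)\,e((\xi+\gamma)\cdot Y),
\end{equation}
where $|D|$ is the covolume of $\cL$. We have $|\hat\Phi(\eta)|\leq K\|\Phi\|_*(1+|\eta|)^{-N-k-2}$, and $\alpha<k+1$. Also
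$$1+|\lambda+S^np\gamma|=1+|S^np(\xi+\gamma)|\leq\rho^n(1+|\xi+\gamma|).$$
The sum of $(1+|\xi+\gamma|)^{-N-1}$ over $\gamma\in\cL^*$ is bounded uniformly in $\xi$. Hence
\begin{equation}\label{eqsmooth}
\sum_{\gamma\in\cL^*}|\hat\Phi(\xi+\gamma)|\,(1+|\lambda+S^np\gamma|)^\alpha\leq K\rho^{n\alpha}\|\Phi\|_*.
\end{equation}

Let $Q(t)=\sum_{l=0}^k(2\pi it)^l/l!$. For $Y\in\br^N$ put $t_j=\xi\cdot(pY-\delta_j)$, and define
\begin{align*}
\Phi_\xi(Y)&:=\sum_{j=1}^J\psi_j(Y)\,e(\xi\cdot\delta_j)\,Q(t_j),\\
\Psi_\xi(Y)&:=\sum_{j=1}^J\psi_j(Y)\,e(\xi\cdot\delta_j)\,\bigl(Q(t_j)-e(t_j)\bigr).
\end{align*}
The Taylor polynomial of $e_\lambda$ at a point $x_0$ is $e(\lambda\cdot x_0)Q(\lambda\cdot(x-x_0))$. Substituting this in (\ref{eqH}), we obtain
$$H_ne_\lambda(x)=\sum_{u\in\cL}\Phi_\xi(R^nx-u)\,e(\xi\cdot u).$$
By (\ref{equnity}),
$$\sum_{u\in\cL}(\Phi_\xi-\Psi_\xi)(Y-u)\,e(\xi\cdot u)=e(\xi\cdot Y),\qquad Y\in\br^N.$$
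Therefore (\ref{eqpoisson}), with $Y=R^nx$, yields (\ref{eqseries}) with
\begin{equation}\label{eqcoef}
c_\gamma(\xi)=\frac{\hat\Psi_\xi(\xi+\gamma)}{|D|}=\frac{\hat\Phi_\xi(\xi+\gamma)}{|D|}-\mathbf 1_{\{\gamma=0\}}.
\end{equation}
These coefficients are continuous in $\xi$, and for fixed $\xi$ they decrease rapidly in $\gamma$. This gives the assertion on convergence.

Suppose $|\xi|\leq1$. Then $|t_j|\leq K|\xi|$ on the support of $\psi_j$, and $Q(t)-e(t)$ vanishes to order $k+1$ at $t=0$. So a derivative of order $l$ of $Q(t_j)-e(t_j)$ with respect to $Y$ is at most $K|\xi|^l|\xi|^{\max(k+1-l,0)}$ there. It follows that $\|\Psi_\xi\|_*\leq K|\xi|^{k+1}$. By (\ref{eqsmooth}), (\ref{eqrho}) and the first formula in (\ref{eqcoef}), the left side of (\ref{eqbound}) is at most
$$K\rho^{n\alpha}|\xi|^{k+1}\leq K(1+|\lambda|)^\alpha|\xi|^{k+1-\alpha}.$$

Suppose $|\xi|>1$. Then $\|\Phi_\xi\|_*\leq K|\xi|^k\leq K|\xi|^\alpha$. By the second formula in (\ref{eqcoef}), the left side of (\ref{eqbound}) is at most
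$$K\rho^{n\alpha}|\xi|^\alpha+(1+|\lambda|)^\alpha=K|\lambda|^\alpha+(1+|\lambda|)^\alpha.$$
This proves (\ref{eqbound}).
\end{proof}

\begin{proposition}\label{propconv}
If $f\in A_\alpha(\br^d)$, then $H_nf\in A_\alpha(\br^d)$, and
\begin{equation}\label{eqconv}
\|H_nf-f\|_\alpha\leq K\int|\hat f(\lambda)|(1+|\lambda|)^\alpha\min(1,|S^{-n}\lambda|)^{k+1-\alpha}\,d\lambda.
\end{equation}
In particular the operators $H_n$ are uniformly bounded, and $H_nf\to f$ in $A_\alpha$.
\end{proposition}

\begin{proof}
For each $x$, the number $H_nf(x)$ is a finite linear combination of values of derivatives of $f$ of order at most $k\leq\alpha$. Hence $H_nf(x)=\int\hat f(\lambda)H_ne_\lambda(x)\,d\lambda$. By Lemma \ref{lemchar} and Fubini's theorem,
$$H_nf(x)-f(x)=\sum_{\gamma\in\cL^*}\int\hat f(\lambda)\,c_\gamma(S^{-n}\lambda)\,e_{\lambda+S^np\gamma}(x)\,d\lambda.$$
Each term belongs to $A_\alpha$, and by (\ref{eqbound}) the sum of their norms is at most the right side of (\ref{eqconv}). The latter tends to $0$ by dominated convergence, since $k+1-\alpha>0$.
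\end{proof}

\subsection{The main theorem}
We now combine the two properties of the operators $H_n$.

\begin{theorem}\label{thmain}
Let $E\subset\br^d$ be finite-state for a Pisot system $(R,C,\cL)$.
\begin{enumerate}
\item\label{thmain1} $E$ is a set of synthesis.
\item\label{thmain2} There is a constant $K$ such that, for every bounded function $\varphi$ with spectrum in $E$, there are trigonometric polynomials $\varphi_n$ with frequencies in $E$, depending linearly on $\varphi$, which satisfy
$$|\varphi_n(\lambda)-\varphi(\lambda)|\leq K\|\varphi\|_\infty\min(1,|S^{-n}\lambda|),\qquad\lambda\in\br^d,\ n\geq0.$$
\item\label{thmain3} Suppose that $R$ is a similarity, and let $\alpha\geq0$. A function $f\in A_\alpha(\br^d)$ is a limit in $A_\alpha$ of functions vanishing on neighborhoods of $E$ if and only if $\partial^\beta f=0$ on $E$ for all $|\beta|\leq\alpha$.
\end{enumerate}
\end{theorem}

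\begin{proof}
Statement (\ref{thmain1}), and the sufficiency in (\ref{thmain3}), follow from Lemma \ref{lemvanish} and Proposition \ref{propconv}. The condition in (\ref{thmain3}) is necessary, because convergence in $A_\alpha$ implies uniform convergence of the derivatives of order at most $\alpha$.

For (\ref{thmain2}), take $\alpha=0$, write $\varphi(\lambda)=\langle T,e_\lambda\rangle$, and define
$$\varphi_n(\lambda):=\langle T,H_ne_\lambda\rangle=\sum_{j,u}\langle T,\phi_{n,j,u}\rangle\,e(\lambda\cdot x_{n,j,u}).$$
A term can be non-zero only if $\supp\phi_{n,j,u}$ meets $E$. So the sum is finite, and by (\ref{eqnodes}) its frequencies lie in $E$. We may apply $T$ to (\ref{eqseries}) term by term, which gives
$$\varphi_n(\lambda)-\varphi(\lambda)=\sum_{\gamma\in\cL^*}c_\gamma(S^{-n}\lambda)\,\varphi(\lambda+S^np\gamma).$$
The estimate now follows from (\ref{eqbound}).
\end{proof}

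\begin{corollary}\label{corproduct}
If $E\subset\br^d$ is finite-state, and $F\subset\br^{d'}$ is any set of synthesis, then $E\times F$ is a set of synthesis.
\end{corollary}

\begin{proof}
Let $f\in A(\br^{d+d'})$ vanish on $E\times F$. Apply $H_n$, with $k=0$, in the first variable. The proof of Proposition \ref{propconv}, with $\hat f(\lambda,\lambda')$ in place of $\hat f(\lambda)$, shows that $H_nf\to f$ in $A(\br^{d+d'})$. We have
$$H_nf(x,x')=g(x,x')+\sum\phi_{n,j,u}(x)f(x_{n,j,u},x'),$$
where the sum is over the finitely many $(j,u)$ for which $\supp\phi_{n,j,u}$ meets $E$, and $g\in A(\br^{d+d'})$ vanishes on a neighborhood of $E\times\br^{d'}$. Each function $f(x_{n,j,u},\cdot)$ in the sum belongs to $A(\br^{d'})$ and vanishes on $F$. So it is a limit of functions vanishing near $F$, and $H_nf$ is a limit of functions vanishing near $E\times F$.
\end{proof}

\section{Iterated function systems}\label{SIFS}

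\subsection{Graph-directed systems}
Consider a finite directed graph, with multiple edges allowed, in which each edge $\eta$ carries a rational vector $b_\eta\in\bq\Gamma$. Following \cite{MaWi88}, we consider compact sets $E_v\subset\br^d$, indexed by the vertices, such that
\begin{equation}\label{eqgraph}
RE_v=\bigcup_{\eta\colon v\to v'}(b_\eta+E_{v'}).
\end{equation}
We allow some of the sets to be empty. When there is one vertex, this is the equation $RE=E+B$ for the attractor of the IFS $\tau_b(x)=R^{-1}(x+b)$, $b\in B$. Replacing $\cL$ by $h^{-1}\cL$ for a suitable integer $h$, we may and do assume that all the $b_\eta$ lie in $\Gamma$.

The finiteness argument in the next proof is the usual one for overlapping systems with Pisot data; see \cite{Lal97,NgWa01}.

\begin{theorem}\label{thifs}
The sets $E_v$ in \textup{(\ref{eqgraph})} are finite-state. Hence they are sets of synthesis, and so is every set obtained from them by finitely many unions, intersections, translations by rational vectors, and passages to the boundary.
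\end{theorem}

\begin{proof}
Write $b_\eta=pw_\eta$ with $w_\eta\in\cL$. Iterating (\ref{eqgraph}), we see that $R^nE_v$ is a union of sets $pw+E_{v'}$, where
$$w=\sum_{i=1}^nM^{n-i}w_{\eta_i}\in\cL,\qquad|qw|\leq c_2:=\frac{\max_\eta|qw_\eta|}{1-\kappa}.$$
Choose $c_3$ such that all the sets $E_{v'}$ lie in $B_{c_3}$. Let $r>0$ and $|qu|\leq r$. If $p(w-u)+E_{v'}$ meets $B_r$, then
$$|p(w-u)|\leq r+c_3,\qquad|q(w-u)|\leq r+c_2.$$
Only finitely many lattice points $w-u$ satisfy these inequalities. Thus every picture $(R^nE_v-pu)\cap B_r$ is a union of members of one finite family of sets, and $E_v$ is finite-state. For the last assertion, choose $h$ so that the translations which are used also lie in $\Gamma$, and apply Lemma \ref{lemclosure} and Theorem \ref{thmain}.
\end{proof}

\subsection{Rotations and unequal ratios}
The maps of an IFS need not have the same linear part.

\begin{corollary}\label{corrot}
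Let $G$ be a finite group of matrices which commute with $R$ and preserve $\bq\Gamma$. Let $E$ be the attractor of a finite system of maps
\begin{equation}\label{eqrot}
\tau_i(x)=O_iR^{-k_i}x+t_i,\qquad O_i\in G,\quad k_i\in\{1,2,\dots\},\quad t_i\in\bq\Gamma.
\end{equation}
Then $E$ belongs to a family of the form \textup{(\ref{eqgraph})}. In particular $E$ and $\partial E$ are sets of synthesis.
\end{corollary}

\begin{proof}
For $O\in G$ and $0\leq j<\max_ik_i$, put $E_{O,j}=OR^{-j}E$. Then $RE_{O,j}=E_{O,j-1}$ for $j\geq1$, and
$$RE_{O,0}=\bigcup_i\bigl(ORt_i+E_{OO_i,\,k_i-1}\bigr).\qedhere$$
\end{proof}

\begin{corollary}\label{corweights}
In Corollary \textup{\ref{corrot}}, suppose that $R$ is a similarity, that $G$ consists of orthogonal matrices, and that $E$ is not contained in an affine hyperplane. Then $E$ is a set of synthesis for $A_\alpha$, for every $\alpha\geq0$.
\end{corollary}

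\begin{proof}
We claim that a $C^1$ function $f$ which vanishes on $E$ has $\nabla f=0$ on $E$. Let $x\in E$. For each $n$, there are a composition $\tau$ of $n$ of the maps (\ref{eqrot}) and a point $x_n\in E$ such that $x=\tau(x_n)$. Then $\tau(y)=x+r_nU_n(y-x_n)$, where $U_n$ is orthogonal and $r_n\to0$. Since $f(\tau(y))=f(x)=0$ for $y\in E$, we get $\nabla f(x)\cdot U_n(y-x_n)\to0$. Along a subsequence, $U_n\to U$ and $x_n\to x'$. So $\nabla f(x)\cdot U(y-x')=0$ for all $y\in E$, and the hypothesis forces $\nabla f(x)=0$.

By induction, if $f\in A_\alpha$ vanishes on $E$, then so do all its derivatives of order at most $\alpha$. Now apply Theorem \ref{thmain}(\ref{thmain3}).
\end{proof}

\begin{remark}
Smooth curves behave differently. The Fourier transform of the normal derivative of arc length on a circle is $O(|\lambda|^{1/2})$, so by Schwartz's argument the circle is not a set of synthesis for $A_\alpha(\br^2)$ when $\alpha\geq\frac12$. A segment in the plane fails when $\alpha\geq1$.
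\end{remark}

Recall that $E\subset(0,1)$ is a \emph{set of uniqueness} if the only trigonometric series which converges to $0$ outside $E$ is the zero series.

\begin{corollary}\label{coruniq}
Let $E\subset(0,1)$ be the attractor of finitely many maps $\tau_i(x)=r_ix+t_i$ with $0<r_i<1$. If $E$ is a set of uniqueness, then $E$ is a set of synthesis.
\end{corollary}

\begin{proof}
A single point is a set of synthesis. Otherwise we use the following theorem of Varj\'u and Yu \cite{VaYu22}, which builds on \cite{LiSa22} and \cite{Bre21}: if such an attractor is a set of uniqueness and is not a point, then there is a Pisot number $\theta$ such that $r_i=\theta^{-k_i}$ with positive integers $k_i$, and such that $t_i\in\bq(\theta)$ for all $i$ after an affine change of variable. So Corollary \ref{corrot} applies, with the system of Example \ref{expisot}(b).
\end{proof}

\begin{example}\label{explane}
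The following planar sets are covered by Corollaries \ref{corrot} and \ref{corweights}. In each case we use Example \ref{expisot}(b), and $G$ is a group of roots of unity.

(a) The von Koch curve. Take $\zeta=e^{i\pi/3}$, $\bk=\bq(\zeta)$, $\theta=3$, and the maps
$$\frac z3,\qquad\frac{\zeta z+1}3,\qquad\frac{\bar\zeta z+1+\zeta}3,\qquad\frac{z+2}3.$$

(b) The L\'evy dragon. Take $\bk=\bq(i)$, $\theta=1+i$, and the maps $z/\theta$ and $(iz+1)/\theta$.

(c) The Rauzy fractal \cite{Rau82}. Let $\omega$ be a non-real root of $x^3=x^2+x+1$. Take $\bk=\bq(\omega)$, $\theta=1/\omega$, and the maps
$$\omega z,\qquad\omega^2z+1,\qquad\omega^3z+1+\omega.$$
\end{example}

\begin{example}\label{extiles}
Let $R$ be an expansive integer matrix, and let $B\subset\bz^d$ be any finite set. The compact set $E$ with $RE=E+B$, and its boundary, are sets of synthesis. This covers the Bedford--McMullen carpets and all integral self-affine tiles. The digits need not be distinct modulo $R\bz^d$. A few of these sets, such as the standard Sierpi\'nski carpet, contain all the corners of their construction cells, and for those Herz's argument is already sufficient.
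\end{example}

\section{The case of the torus}\label{STorus}

Let $M$ be a $d\times d$ integer matrix with determinant $\pm1$ and no eigenvalue of modulus one. It defines a hyperbolic automorphism of $\bt^d$. A compact invariant set $X$ is \emph{locally maximal} if it has an open neighborhood $U$ such that
$$X=\bigcap_{n\in\bz}M^nU.$$
Horseshoes are the standard examples. Such a set is self-affine for $M$ in the unstable direction, and for $M^{-1}$ in the stable direction. To see this we use the usual coding of orbits by pseudo-orbits \cite{Bow75}, with the pseudo-orbits placed on a rational grid.

\begin{theorem}\label{thtorus}
Every locally maximal invariant set $X$ of a hyperbolic automorphism of $\bt^d$ is a set of synthesis.
\end{theorem}

\begin{proof}
Write $\br^d=V_+\oplus V_-$ for the unstable and the stable subspace of $M$, with projections $p_\pm$. We use the sup norm on $\br^d$. Let $h$ be a large integer, and let $\cL=h^{-1}\bz^d$. Define a finite graph as follows. The vertices are the points $v\in\cL/\bz^d$ within distance $1/h$ of $X$. There is an edge from $v$ to $v'$, with label $a\in\cL$, whenever
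$$v'=Mv+a\pmod{\bz^d}\qquad\text{and}\qquad|a|\leq(\|M\|+1)/h.$$

Take a two-sided infinite path, with vertices $v_i$ and with label $a_i$ on the edge from $v_i$ to $v_{i+1}$. By hyperbolicity, the equations $My_i-y_{i+1}=a_i$ have exactly one bounded solution, namely
\begin{equation}\label{eqshadow}
y_i=\sum_{l\geq0}M^{-l-1}p_+a_{i+l}-\sum_{l\geq1}M^{l-1}p_-a_{i-l}.
\end{equation}
The points $v_i+y_i$ form an orbit of $M$ in $\bt^d$, and $|y_i|=O(1/h)$ with a constant depending only on $M$. If $h$ is large enough, this orbit stays in $U$, so it lies in $X$. Conversely, let $x\in X$, and write $M^ix=v_i+y_i$ with $v_i\in\cL/\bz^d$ and $|y_i|\leq1/h$. The vertices $v_i$ and the labels $a_i=My_i-y_{i+1}$ form a path, and $y_i$ is given by (\ref{eqshadow}).

Let $E_v^+\subset V_+$ be the set of the sums $\sum_{l\geq0}M^{-l-1}p_+a_l$ over all infinite paths starting at $v$. Let $E_v^-\subset V_-$ be the set of the sums $-\sum_{l\geq1}M^{l-1}p_-a_{-l}$ over all infinite paths ending at $v$. These sets are compact. We have shown that the inverse image of $X$ in $\br^d$ is the locally finite union
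\begin{equation}\label{eqlift}
\tilde X=\bigcup_v\ \bigcup_{w\in v+\bz^d}(w+E_v^++E_v^-).
\end{equation}
Splitting off the edge adjacent to $v$ gives
$$ME_v^+=\bigcup_{v\xrightarrow{a}v'}(p_+a+E_{v'}^+),\qquad
M^{-1}E_v^-=\bigcup_{v'\xrightarrow{a}v}(-p_-M^{-1}a+E_{v'}^-).$$
These are equations of the form (\ref{eqgraph}) for the Pisot systems
$$(M|_{V_+},M|_{V_-},\cL)\qquad\text{and}\qquad(M^{-1}|_{V_-},M^{-1}|_{V_+},\cL).$$
Their product is a Pisot system on $V_+\oplus V_-=\br^d$, with $\Gamma=p_+\cL+p_-\cL\supset\cL$. By Theorem \ref{thifs} and Lemma \ref{lemclosure}, every finite subunion of (\ref{eqlift}) is finite-state, and hence is a set of synthesis in $\br^d$.

It remains to return to the torus. Let $f\in A(\bt^d)$ vanish on $X$. Choose $\chi,\chi_1\in C_c^\infty(\br^d)$ with $\sum_{u\in\bz^d}\chi(\cdot+u)=1$, and $\chi_1=1$ on $\supp\chi$. Let $E$ be a finite subunion of (\ref{eqlift}) which contains $\tilde X\cap\supp\chi_1$. The function $\chi f\in A(\br^d)$ vanishes on $E$, so it is a limit of functions $g_n$ which vanish near $E$. The map
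$$g\mapsto\sum_{u\in\bz^d}(\chi_1g)(\cdot+u)$$
is bounded from $A(\br^d)$ to $A(\bt^d)$, because $\sup_\lambda\sum_{l\in\bz^d}|\hat\chi_1(l-\lambda)|<\infty$. It sends $\chi f$ to $f$. The compact support of $\chi_1g_n$ is disjoint from $\tilde X$, so the image of $g_n$ vanishes on a neighborhood of $X$.
\end{proof}

\begin{remark}
For an expanding map, invariance alone does not imply synthesis, so a finiteness assumption such as Definition \ref{deffinite} cannot simply be dropped. The middle-third Cantor set $X_0$ contains a closed subset $F$ which is not a set of synthesis \cite{KaKa63,Var67}. The set $(11+F)/27$ is disjoint from $X_0$, and multiplication by $3$ modulo $1$ maps it into $X_0$. Thus $X=X_0\cup(11+F)/27$ is closed and satisfies $3X\subset X$ in $\bt$. It is not a set of synthesis, since a smooth cutoff shows that this property passes to relatively open and closed subsets.
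\end{remark}

\end{document}
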